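# Monadic Multi-Structural Games and Alternating Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend multi-structural games to monadic second-order logic and determine what they measure on ordered strings. There is a threshold $\lambda(n)=\log^* n-\log^*\log^* n+O(1)$ such that a language is defined by a uniform sequence of sentences with $\lambda(n)+O(1)$ quantifiers if and only if it lies in the linear-time hierarchy. More generally, $\lambda(n)+O(k)$ quantifiers capture alternating time $O(kn)$ with $O(k)$ alternations, for $1\le k\le \log n$. Quantifier rank never exceeds the threshold by more than an absolute constant, whereas the excess in the number of quantifiers gives an infinite hierarchy inside the linear-time hierarchy. We also obtain tight bounds on the number of monadic quantifiers needed to distinguish linear orders.

## 1. Introduction

Most inexpressibility proofs over finite structures show that Duplicator wins some game. Ehrenfeucht–Fraïssé (E-F) games measure quantifier rank. This says little on ordered structures, where every property of $n$-element structures has first-order rank $\log n+O(1)$. Immerman [Imm81] therefore proposed to count quantifiers. Writing $\mathrm{QN}[f]$ for the properties uniformly definable with $O(f)$ first-order quantifiers, he proved that on ordered structures, for $f\ge\log n$,
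$$\mathrm{NSPACE}[f]\subseteq \mathrm{QN}[f^2/\log n]\subseteq \mathrm{DSPACE}[f^2].$$
He also gave a game for this measure. Fagin, Lenchner, Regan and Vyas [FLRV25] rediscovered it as the *multi-structural* (MS) game and solved it on linear orders. They proposed extending it to second-order logic, in the hope that it would bear on complexity theory.

We carry out this extension for monadic second-order logic (MSO). On strings, the analog of Immerman's inclusions turns out to be an equality.

The $r$-round *monadic MS game* is played on two sets $\mathcal A,\mathcal B$ of structures, called boards. In each round Spoiler chooses a side and a sort, either "element" or "set". He marks one object of that sort on every board of that side. Duplicator makes as many copies as she likes of the boards on the other side, and marks one object of the same sort on each. She wins if, after $r$ rounds, some board from each side satisfies the same atomic formulas about the marked objects.

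Throughout, sentences are MSO sentences, and we count quantifiers of both sorts.

**Theorem 1.1 (Equivalence Theorem).** *Spoiler wins the $r$-round monadic MS game on $(\mathcal A,\mathcal B)$ if and only if some sentence with at most $r$ quantifiers is true throughout $\mathcal A$ and false throughout $\mathcal B$.*

Let $\mathrm{tow}(0,x)=x$ and $\mathrm{tow}(j+1,x)=2^{\mathrm{tow}(j,x)}$. Put
$$T(r)=\mathrm{tow}(r,r),\qquad \lambda(n)=\min\{r\ge1: T(r)\ge n\}.$$
We begin with the monadic version of the function $g$ of [FLRV25].

**Definition 1.2.** Let $g_M(r)$ be the largest $k$ such that a sentence with $r$ quantifiers distinguishes the linear orders of size at least $k$ from those of size less than $k$.

**Theorem 1.3.** *There is a constant $c$ such that $T(r-c)\le g_M(r)\le T(r+3)$ for all large $r$.*

Thus each quantifier buys one exponential, and the tower has $r$, rather than a constant, on top. This precision is what makes our main theorem possible.

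A nonempty binary string is viewed as a linear order with one unary predicate. No arithmetic is built in. A sequence $\varphi_1,\varphi_2,\dots$ *defines* a language $L$ if $\varphi_n$ agrees with $L$ on all strings of length at most $n$. The sequence is *uniform* if $\varphi_n$ is computable from $n$ in time polynomial in $\log n$. Let $q_L(n)$ be the least number of quantifiers in any such $\varphi_n$, with no uniformity required. This is the number of rounds Spoiler needs to separate $L$ from its complement up to length $n$.

Let $k$ be a nondecreasing function, computable in time polynomial in $\log n$, with $1\le k(n)\le 1+\log n$. Let $\mathrm{ALIN}[k]$ be the class of languages accepted by multitape alternating Turing machines in time $O(k(n)\,n)$ with $O(k(n))$ alternations. The class $\mathrm{ALIN}[1]$ is the *linear-time hierarchy* $\mathrm{LinH}$. It contains $\mathrm{NL}$ and nondeterministic linear time, and it is contained in the polynomial hierarchy.

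**Theorem 1.4 (Main Theorem).** *A language is in $\mathrm{ALIN}[k]$ if and only if it is defined by a uniform sequence of sentences with $\lambda(n)+O(k(n))$ quantifiers. In particular, $\lambda(n)+O(1)$ quantifiers capture $\mathrm{LinH}$.*

*Without uniformity, $q_L(n)\le\lambda(n)+O(1)$ implies that $L$ is in $\mathrm{LinH}$ with $\log n$ bits of advice.*

This determines the worst-case length of the game for every language in $\mathrm{LinH}$.

**Corollary 1.5.** *Let $L\in\mathrm{LinH}$. If $L$ is regular, then $q_L(n)=O(1)$. Otherwise $q_L(n)\le\lambda(n)+O(1)$ for all $n$, and $q_L(n)\ge\lambda(n)-4$ for infinitely many $n$.*

Above the threshold, the MS game yields lower bounds on ordered structures that the monadic E-F game cannot.

**Theorem 1.6.**

1. *There is a constant $c$ such that, for every language $L$ and every $n$, some sentence of quantifier rank at most $\lambda(n)+c$ agrees with $L$ up to length $n$.*
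2. *For every constant $k$ there is a language $L_k\in\mathrm{LinH}$ with $q_{L_k}(n)>\lambda(n)+k$ for all large $n$.*

In the first-order game on two linear orders of different sizes, the winner depends only on whether the smaller size reaches $g(r)$ [FLRV25]. The monadic game behaves differently. For example, orders whose sizes have different parity are separated in a constant number of rounds, however large they are. Other pairs are much harder than $g_M$ suggests. Let $d(n)$ be the least $r$ such that Spoiler wins the $r$-round game on every pair of linear orders of different sizes at most $n$.

**Theorem 1.7.** $d(n)=(2+o(1))\sqrt{\log\log\log n}$.

So in monadic logic the gap between rank and number of quantifiers is non-elementary already for two bare linear orders.

We do not prove a new lower bound for a language in NP, or for the first-order game. The languages $L_k$ come from diagonalization. Theorem 1.4 does say what such a bound would take in the monadic game. If $q_L(n)-\lambda(n)$ is unbounded for some $L\in\mathrm{NP}$, then $\mathrm{NP}\not\subseteq\mathrm{LinH}$, and so $\mathrm{NL}\ne\mathrm{NP}$. Conversely, this difference is unbounded for every language that is not in $\mathrm{LinH}$ with logarithmic advice.

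### 1.1 Related work

First-order MS games have been studied on trees and for $s$-$t$ connectivity [FLVW22], with a bounded number of variables [Vin24], and as a decision problem [FIK+25]. The closest work is that of Carmosino et al. [CFI+24] on strings. They show that $(1+\varepsilon)\log n+O(1)$ first-order quantifiers suffice for sparse sets, and $(1+\varepsilon)n/\log n+O(1)$ for all sets. Their *parallel play* lets several subgames share one prefix, an idea we use in Section 6. Lotfallah [Lot04] studied games on classes of structures that extend to second-order logic.

It is classical that MSO *with built-in addition* captures $\mathrm{LinH}$ [Lyn82, Wra78, MO97]. We use this as a black box. Our contribution is to show that, without addition, the cost of defining it coincides up to an additive constant with the number of quantifiers that a small automaton can absorb.

Measuring long intervals by nested binary counters goes back to Meyer [Mey75] and Stockmeyer [Sto74]. Grohe and Schweikardt [GS05] use counters to give short sentences about very long linear orders. Matz, Schweikardt and Thomas [MST02] obtain one exponential per *block* of set quantifiers on grids. Pikhurko, Spencer and Verbitsky [PSV06] obtain one exponential per unit of first-order *rank* on trees. We need one exponential per individual quantifier.

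We borrow two further devices. Packing several sets into one is due to Thomas [Tho82], and merging several occurrences of a subformula is in the style of Stockmeyer and Meyer [SM73].

### 1.2 Overview of the Sections

Section 2 proves the Equivalence Theorem, and Section 3 collects known facts. Section 4 bounds $g_M$ from above and shows how to eliminate the inner quantifiers of a sentence. Section 5 explains why the usual recursion on counters is too expensive. Section 6 defines addition with one quantifier per exponential and bounds $g_M$ from below. Section 7 proves the remaining theorems, and Section 8 concludes.

## 2. Proof of the Equivalence Theorem

*Proof of Theorem 1.1.* We allow boards with marked objects, treated as values of free variables, and induct on $r$.

For $r=0$, Spoiler wins exactly when no atomic type occurs on both sides. There are finitely many atomic types, so this holds exactly when a quantifier-free formula separates the sides.

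For the inductive step we may assume that Duplicator makes every possible reply. Suppose Spoiler moves on $\mathcal A$, producing $\mathcal A'$, and let $\mathcal B'$ consist of all replies. If $\psi$ separates $\mathcal A'$ from $\mathcal B'$, then $\exists V\psi$ separates $\mathcal A$ from $\mathcal B$, where $V$ is the new variable. Conversely, if $\exists V\psi$ separates $\mathcal A$ from $\mathcal B$, then Spoiler marks a witness on each board of $\mathcal A$, and $\psi$ separates the resulting sets.

Moves on $\mathcal B$ correspond in the same way to $\forall V$. Finally, conversion to prenex form does not increase the number of quantifiers. ∎

## 3. Preliminaries

Logarithms are to base 2. A linear order of size $n$ has universe $\{0,\dots,n-1\}$. Since $\log^*T(r)=r+\log^* r+O(1)$, we have
$$\lambda(n)=\log^*n-\log^*\log^*n+O(1).$$
Since $T(r+1)\ge2^{T(r)}$, we also have $\lambda(2^n)\le\lambda(n)+1$.

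A string together with values for some variables is an *annotated string*. It has one extra track of bits per variable, and the track of an element variable contains exactly one 1. We write $\mathrm{MSO}[+]$ for MSO with the relation $x+y=z$. We use the following results, each valid over any finite alphabet.

- **(F1)** A language is MSO-definable if and only if it is regular [Büc60].
- **(F2)** A language is $\mathrm{MSO}[+]$-definable if and only if it is in $\mathrm{LinH}$ [Wra78, MO97]. Moreover, $\mathrm{NL}\subseteq\mathrm{LinH}$ [Nep70].
- **(F3)** If $L$ is not regular, then for infinitely many $n$, every deterministic finite automaton that agrees with $L$ on all strings of length at most $n$ has at least $(n+3)/2$ states [Kar67, SB96].
- **(F4)** Agreement on all MSO sentences of rank $r$ is a congruence for concatenation. It has finitely many classes, each definable in rank $r$ [Lib04, Chapter 7].

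## 4. Upper Bounds on $g_M(r)$ and Elimination of Inner Quantifiers

We first keep track of the cost of the subset construction.

**Lemma 4.1.** *Let $\varphi$ be a prenex formula with $j$ quantifiers and at most $r$ variables in all, where $r\ge3$. Some deterministic automaton with at most $\mathrm{tow}(j+3,r)$ states decides $\varphi$ on annotated strings. It can be built in time polynomial in this bound and $|\varphi|$.*

*Proof.* For the quantifier-free part, the automaton records the following for each element variable seen so far: its place in the order of the marked positions, its letter, and its membership in each set variable. This takes
$$s_0\le(1+r2^{r+1})^r\le2^{2r^2}$$
states.

Suppose a formula has an automaton with $s_i$ states. To add an existential quantifier, guess the track of its variable. For an element variable, also remember whether its 1 has been placed. Determinizing gives $s_{i+1}\le2^{2s_i}$ states. Universal quantifiers are handled by complementation.

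Hence $4s_{i+1}\le2^{4s_i}$, and so
$$4s_j\le\mathrm{tow}(j,2^{2r^2+2})\le\mathrm{tow}(j+3,r).\qquad∎$$

**Corollary 4.2.** *For $r\ge3$ we have $g_M(r)\le T(r+3)$.*

*Proof.* An automaton that distinguishes lengths at least $k$ from smaller positive lengths has at least $k$ states. ∎

Now we stop the subset construction early, while the automaton is still much smaller than the input. A *test with $K$ quantifiers* consists of a prefix $Q_1V_1\cdots Q_KV_K$ and a deterministic automaton. It accepts $w$ if
$$Q_1V_1\cdots Q_KV_K\ [\text{the automaton accepts } w \text{ annotated by } V_1,\dots,V_K].$$
Fix a self-delimiting binary code for tests that lists the prefix and the transition table.

**Lemma 4.3 (Elimination Lemma).** *Let $n$ be large and let $0\le\kappa\le\lambda(n)$. Every sentence $\varphi$ with at most $\lambda(n)+\kappa$ quantifiers is equivalent to a test with $\kappa+7$ quantifiers whose code has at most $\log n$ bits. The code is computable in time polynomial in $|\varphi|$ and $\log n$.*

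*Proof.* Write $\lambda=\lambda(n)$. Put $\varphi$ in prenex form with exactly $\lambda+\kappa$ quantifiers, and apply Lemma 4.1 to the innermost $\lambda-7$ of them. We have $\lambda+\kappa\le2^{\lambda-1}$ and $T(\lambda-1)<n$. So the number of states is at most
$$\mathrm{tow}(\lambda-4,\lambda+\kappa)\le\mathrm{tow}(\lambda-3,\lambda-1)<\log\log n .$$
The alphabet has $2^{\kappa+8}\le\log\log n$ letters. Thus the code has $O((\log\log n)^3)$ bits. ∎

**Lemma 4.4.** *Given a string $w$ of length $n$ and a code of at most $\log n$ bits for a test with $K\ge1$ quantifiers, an alternating machine can evaluate the test on $w$ in time $O(Kn)$ with at most $K+2$ alternations.*

*Proof.* The machine writes down the tracks of $V_1,\dots,V_K$, branching existentially or universally as the prefix dictates.

Looking up a transition at every position would take superlinear time. Instead, divide the positions into segments of length about $n^{1/3}$. Existentially guess the state at each segment boundary, and check that the first is initial and the last is accepting. Then universally choose one segment and copy its $K+1$ tracks in time $O(Kn)$. Verify the run on this segment in time $n^{2/3}(\log n)^{O(1)}$. ∎

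## 5. Interlude: Why the Usual Recursion Is Too Expensive

For the converse we must define addition. The usual way to show that two intervals have equal length is to guess binary counters along both. Checking the counters requires aligning positions in neighboring blocks, which is the same problem on exponentially shorter intervals.

Each level of this recursion spends several quantifiers. It guesses several sets, chooses the positions to compare, and checks that the guess is well formed. The result is $O(\log^*n)$ quantifiers. But by Lemma 4.3, every quantifier beyond $\lambda(n)$ is left over as a possible alternation. Even $\log^*n+O(1)$ quantifiers would leave unboundedly many.

Three changes are needed.

1. An objection to one certificate and the certificate for that objection must form a single move. The intervals must shrink at every move, even when the mover cheats.
2. All checks of well-formedness must be postponed and done together by a constant number of quantifiers.
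3. The recursion must stop at intervals whose length is of order $r$. To allow this, each move will also supply one binary digit of every position.

## 6. Lower Bounds on $g_M(r)$: One Quantifier per Exponential

A *claim* is a pair $(I,J)$ of nonempty intervals of a linear order. It is *true* if $|I|=|J|$. Its *size* is $\max(|I|,|J|)$.

**Definition 6.1.** A *certificate* for $(I,J)$ consists of:

- factorizations $I=B_0\cdots B_aR$ and $J=B'_0\cdots B'_{a'}R'$ into nonempty consecutive intervals, where the $B_u$ and $B'_u$ are called *blocks*;
- a nonempty initial segment $Z$ of $B_0$;
- a bit on every position of every block, written separately for $I$ and $J$.

We read each block as a binary numeral with its least significant bit first. We require:

- **(C1)** $B_0$ and $B'_0$ contain only zeros.
- **(C2)** In each of $I$ and $J$, only the last block may consist entirely of ones.
- **(C3)** Some block $B_u$ has a 1 in every position except possibly its last two.

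The certificate has the following *comparisons*. Each is a pair of intervals with a word on each interval.

- **(a)** $B_u$, carrying its numeral plus one, against $B_{u+1}$, for each $u<a$; and likewise in $J$.
- **(b)** $B_a$ against $B'_{a'}$.
- **(c)** $Z$ against $R$, and $Z$ against $R'$, all carrying words of zeros.

In a comparison, the last letter of each word is flagged, and a flagged letter differs from an unflagged one. If $I$ and $J$ are both singletons, we also allow the *empty certificate*, which has no comparisons.

A *challenge* to a certificate is a claim $(I',J')$ with two properties. First, $I'$ and $J'$ are initial segments of the two intervals of some comparison. Second, the letters of that comparison at the last positions of $I'$ and $J'$ differ.

Condition (C3) plays no part in the soundness of certificates. It prevents a cheater from hiding all errors deep inside long blocks.

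**Lemma 6.2.** *Consider a claim of size at most $\ell$, and let $h=\lceil\log\ell\rceil+2$.*

1. *If the claim is true, it has a certificate all of whose challenges are false and have size at most $h$.*
2. *If the claim is false, every certificate for it has a true challenge of size at most $h$.*

*Proof.* (1) Let $|I|=|J|=m$. If $m=1$, use the empty certificate. Otherwise let $b\ge1$ be least with
$$A:=\lfloor(m-1)/b\rfloor\le2^b.$$
Then $b\le\lceil\log m\rceil\le m-1$, so $A\ge1$. In both intervals use $A$ blocks of length $b$, carrying the numbers $0,\dots,A-1$. Let $R$, $R'$ and $Z$ have length $m-Ab$, which lies between 1 and $b$.

Conditions (C1) and (C2) hold, and (C3) is vacuous if $b\le2$. If $b\ge3$, the minimality of $b$ gives $m-1\ge(b-1)2^{b-1}\ge b2^{b-2}$. Thus $A\ge2^{b-2}$, and the block numbered $2^{b-2}-1$ satisfies (C3).

The two words of every comparison are equal. Hence every challenge is false, and its size is at most $b$.

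(2) Suppose there is no true challenge of size at most $h$. Because of the flags, the two words of each comparison are then either equal and of length at most $h$, or both longer than $h$ with the same first $h$ letters.

Assume first that $|B_0|\le h$. Following the comparisons from $B_0$ and $Z$, we see that the two words of every comparison are equal. So all blocks have the same length, $B_u$ and $B'_u$ carry the number $u$, and $a=a'$. Also $|R|=|Z|=|R'|$. Hence the claim is true, a contradiction.

Assume next that $|B_0|>h$. Then every block of $I$ is longer than $h$, and the first $h$ bits of $B_u$ spell $u\bmod 2^h$. The block $B_u$ given by (C3) begins with $h-1$ ones. Therefore $u\ge2^{h-1}-1\ge\ell$. This is impossible, since $u<|I|\le\ell$. ∎

We now describe a $t$-move *debate* on a claim $K_1$. Its players, Eve and Adam, will become existential and universal quantifiers. Eve makes the odd moves and Adam the even ones.

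Move $i$ consists of a claim $K_i$, a certificate for $K_i$, and a set $D_i$.

- For $i>1$, the claim $K_i$ must be a challenge to the certificate of move $i-1$.
- The set $D_1$ must be the set of odd positions.
- For $i>1$, we require $0\notin D_i$, and membership in $D_i$ must change from $p$ to $p+1$ exactly when $p\in D_{i-1}$ and $p+1\notin D_{i-1}$.

Thus $D_i$ is forced to be the set of positions whose $i$th binary digit is 1.

The first player who fails to make a legal move loses. If all $t$ moves are legal, the last mover wins exactly when the two intervals of $K_t$ have equal length modulo $2^t$.

**Lemma 6.3.** *Let $r\ge2$ and $t=r+1$. On a linear order of size at most $T(r)$, Eve wins the $t$-move debate on $K_1$ if and only if $K_1$ is true.*

*Proof.* Call Eve *honest* if $K_1$ is true, and call Adam honest otherwise. Put $\ell_i=4\,\mathrm{tow}(t-i,r)$. Since $x+4\le4x$ for $x\ge2$, we have $\lceil\log\ell_i\rceil+2\le\ell_{i+1}$ for $i<t$.

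The honest player chooses certificates by Lemma 6.2(1) and challenges by Lemma 6.2(2). By induction on $i$, this player always has a legal move, and as long as the play is legal:

- $K_i$ has size at most $\ell_i$;
- $K_i$ is true exactly when move $i$ belongs to the honest player.

Finally, $\ell_t=4r\le2^t$. So congruence modulo $2^t$ decides $K_t$ correctly, and the honest player wins. ∎

**Theorem 6.4.** *For every $r\ge2$ there is a formula $\mathrm{Add}_r(x,y,z)$ that defines $x+y=z$ on all linear orders of size at most $T(r)$. It has a prenex form whose prefix consists of $O(1)$ quantifiers, then $r$ alternating set quantifiers, then $O(1)$ further quantifiers. It is computable in time polynomial in $r$.*

*Proof.* In this proof, "fixed" means independent of $r$.

*One set per move.* A move is described by ten sets: the two intervals, the two sets of block starts, the two sets of 1-bits, and $R,R',Z,D_i$. For $i>1$, the legality of move $i$ is a fixed MSO condition on moves $i-1$ and $i$. By (F1), a fixed deterministic automaton $\mathfrak M$ decides it.

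Choose a constant $C$ such that $C-10$ bits can name a state of $\mathfrak M$. Divide the given order into *cells* of $C$ consecutive positions, ignoring an incomplete last cell. The debate is played on the linear order of cells.

A single set $X_i$ of positions supplies $C$ bits per cell. The first ten encode move $i$, and the rest name a state. For $i>1$, call $X_i$ *correct* if these states form an accepting run of $\mathfrak M$ on the moves encoded by $X_{i-1}$ and $X_i$. A correct set encodes a legal move, and every legal move has a correct encoding.

*The initial claim.* We have $x+y=z$ exactly when $x\le z$ and the intervals $[0,y)$ and $[x,z)$ have equal length. Given an interval $[u,v)$, let $v'$ be the largest element that is at most $v$ and congruent to $u$ modulo $C$. The cells whose last position lies in $[u,v')$ form an interval of exactly $\lfloor(v-u)/C\rfloor$ cells. This interval of cells and the residue $(v-u)\bmod C$ are definable by fixed formulas.

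So, after comparing residues and treating empty intervals separately, it remains to decide one claim $K_1$ about cells. Let $\alpha(X_1,x,y,z)$ be a fixed formula saying that $X_1$ encodes a legal first move with this claim.

*Checking all moves together.* A *window* is a tuple listing the positions of four cells: the first cell, the last cell, and two cells that are consecutive or both equal to the last. A fixed formula defines the windows.

A run can fail only at its start, at its end, or in one transition. Hence there is a quantifier-free formula $e_i(\bar u)$ about $X_{i-1}$ and $X_i$ such that $X_i$ is incorrect exactly when $e_i(\bar u)$ holds for some window $\bar u$.

Let $t=r+1$. Let $\bar u,\bar v$ range over windows, and let $i,j$ range over $2,\dots,t$. Put
$$F:=\exists\bar u\,\forall\bar v\ \bigvee_{i\text{ even}}\Bigl(e_i(\bar u)\wedge\bigwedge_{j<i,\ j\text{ odd}}\neg e_j(\bar v)\Bigr).$$
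Then $F$ holds exactly when there is an incorrect set and the first one is Adam's. To see this, consider three cases.

- If all sets are correct, no $e_i(\bar u)$ holds, so $F$ is false.
- If the first incorrect set is $X_i$ with $i$ even, choose $\bar u$ to witness $e_i$. The $i$th disjunct then holds for all $\bar v$.
- If the first incorrect set is $X_j$ with $j$ odd, choose $\bar v$ to witness $e_j$. Any disjunct with $e_i(\bar u)$ true has $i>j$, and so fails.

*The verdict.* Suppose all sets are correct. A fixed formula about $X_t$ identifies the positions of the four end cells of $K_t$. Their memberships in $X_1,\dots,X_t$ give the indices of these cells modulo $2^t$. A quantifier-free formula of size polynomial in $t$ then decides the final congruence. This gives a formula $W$ with $O(1)$ quantifiers saying that the final rule favors Eve. Put
$$G:=W\wedge\forall\bar u\bigwedge_{j\text{ odd}}\neg e_j(\bar u).$$
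Given a legal first move, $F\vee G$ says that Eve wins the play. By Lemma 6.3, the formula
$$\exists X_1\bigl(\alpha\wedge\forall X_2\exists X_3\cdots Q X_t\,(F\vee G)\bigr)$$
decides $K_1$. Apart from the $r$ quantifiers on $X_2,\dots,X_t$, everything uses a fixed number of quantifiers. The stated prenex form follows. ∎

We can use this formula many times while paying for it once.

**Lemma 6.5 (Reuse Lemma).** *Let $\psi$ be an $\mathrm{MSO}[+]$ formula with $q$ quantifiers and $m$ occurrences of addition. The result $\psi[\mathrm{Add}_r]$ of substituting $\mathrm{Add}_r$ for addition is equivalent, on all finite ordered structures, to a formula with $r+q+m+O(1)$ quantifiers. This formula is computable in time polynomial in $r$ and $|\psi|$.*

*Proof.* Put $\psi$ in prenex form. Let $\theta$ be its quantifier-free part, with addition atoms on the triples $\bar y_1,\dots,\bar y_m$. Let $\theta'$ result from $\theta$ by replacing the $i$th of these atoms by $Y_i(u)$. Then $\theta[\mathrm{Add}_r]$ is equivalent to
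$$\exists u\,\exists Y_1\cdots\exists Y_m\Bigl[\theta'\wedge\forall\bar x\,\forall Y\Bigl(\bigvee_i\bigl(\bar x=\bar y_i\wedge(Y(u)\leftrightarrow Y_i(u))\bigr)\to\bigl(Y(u)\leftrightarrow\mathrm{Add}_r(\bar x)\bigr)\Bigr)\Bigr].$$

The long part of the prefix of $\mathrm{Add}_r$ alternates. So, after inserting $O(1)$ dummy quantifiers, we can write $\mathrm{Add}_r$ and its negation as $\Pi\,\theta_1$ and $\Pi\,\theta_0$ with the same prefix $\Pi$. The last biconditional is then equivalent to
$$\Pi\bigl((Y(u)\wedge\theta_1)\vee(\neg Y(u)\wedge\theta_0)\bigr).\qquad∎$$

**Corollary 6.6.** *There is a constant $c$ such that $g_M(r+c)>T(r)$ for all $r\ge2$.*

*Proof.* The recursion equations for addition form a fixed sentence $\psi$. Thus $\psi[\mathrm{Add}_r]$ holds in a linear order exactly when $\mathrm{Add}_r$ defines addition there. This fails at some size, since otherwise $\{0^m1^m:m\ge1\}$ would be regular by (F1).

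Let $k$ be the least size at which it fails. Then $k>T(r)$. The sentence "$\psi[\mathrm{Add}_r]$ fails on some initial segment" holds exactly in the orders of size at least $k$. By Lemma 6.5 and relativization, it can be written with $r+O(1)$ quantifiers. ∎

## 7. Tight Bounds and Final Theorems

Theorem 1.3 follows from Corollaries 4.2 and 6.6.

*Proof of Theorem 1.4.* Suppose first that a uniform sequence with $\lambda(n)+O(k(n))$ quantifiers defines $L$. On an input of length $n$, compute $\varphi_n$. Let $r$ be its number of quantifiers, and let $\kappa=\max(r-\lambda(n),0)=O(k(n))$.

If $\kappa\le\lambda(n)$, compute and evaluate the test given by Lemmas 4.3 and 4.4. Otherwise $r<2\kappa$. In that case, branch on all $r$ variables of the prenex form. Then guess the truth values of the atoms, check the quantifier-free part, and universally verify one atom. Either way we use time $O(k(n)\,n)$ and $O(k(n))$ alternations.

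If $q_L(n)\le\lambda(n)+O(1)$, the code from Lemma 4.3 serves as the advice. This proves the last assertion of the theorem.

Conversely, let a machine $M$ witness that $L\in\mathrm{ALIN}[k]$. There is $K=O(k(n))$ such that, for every string $w$ of length $m\le n$,
$$w\in L\iff\exists y_1\forall y_2\cdots Qy_K\in\{0,1\}^m:\ (w,y_1,\dots,y_K)\in H,$$
where $H$ is the following fixed language. Its strings are concatenations $wy_1\cdots y_K$ with the first letter of each part marked. To decide $H$, simulate $M$, using one bit of the $y_i$ per step. Existential choices come from odd-numbered parts and universal choices from even-numbered parts. When a part is exhausted or $M$ alternates, move to the next part of the appropriate parity. Each of these events happens $O(k(n))$ times, so $O(k(n))$ parts suffice.

The language $H$ is in deterministic linear time. By (F2), a fixed $\mathrm{MSO}[+]$ sentence defines it. We interpret that sentence in $w$, with $y_1,\dots,y_K$ as set variables.

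A position of the long string is a pair $(i,p)$ with $0\le i\le K$ and $0\le p<m$. Replace each set variable by $K+1$ set variables. Replace each element variable by a variable $p$, together with $O(\log K)$ set variables whose values at $p$ spell $i$. Order, letters and membership become quantifier-free. The equation $(i,p)+(i',p')=(i'',p'')$ becomes
$$(i+i'=i''\wedge p+p'=p'')\ \vee\ (i+i'+1=i''\wedge p+p'=m+p'').$$
Here the conditions on $i,i',i''$ are quantifier-free, and those on $p,p',p''$ are fixed formulas with addition.

We obtain an $\mathrm{MSO}[+]$ sentence of size polynomial in $K$, with $O(K)$ quantifiers and $O(1)$ occurrences of addition. Apply Lemma 6.5 with $r=\max(\lambda(n),2)$. The result is a uniform sequence defining $L$ with $\lambda(n)+O(k(n))$ quantifiers. ∎

*Proof of Corollary 1.5.* The upper bounds follow from (F1) and Theorem 1.4. Suppose $L$ is not regular, and put $r=\max(q_L(n),3)$. By Lemma 4.1, an automaton with at most $T(r+3)+1$ states agrees with $L$ up to length $n$, where the extra state handles the empty string. By (F3), for infinitely many $n$ we have $n\le2T(r+3)\le T(r+4)$. For these $n$ we get $r\ge\lambda(n)-4$. ∎

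*Proof of Theorem 1.6.* (1) The set of palindromes is in $\mathrm{LinH}$. So a sentence with $r=\lambda(n)+O(1)$ quantifiers, and hence of rank at most $r$, defines it up to length $3n+3$.

Let $u\ne v$ be strings of length at most $n$, and let $z=01^{n+1}0u^{\mathrm{rev}}$. Then $uz$ is a palindrome. The string $vz$ is not, because its unique run of $n+1$ ones would have to be central, forcing $v=u$.

By (F4), $u$ and $v$ differ on some sentence of rank $r$. Hence any set of strings of length at most $n$ is defined, among those strings, by a disjunction of sentences of rank $r$.

(2) Exclude $w$ from $L_k$ exactly when $w$ begins with a code of at most $\log|w|$ bits for a test with $k+7$ quantifiers, and that test accepts $w$. By Lemma 4.4 and closure under complement, $L_k\in\mathrm{LinH}$.

Let $n$ be large, and let $\varphi$ have at most $\lambda(n)+k$ quantifiers. Take the code given by Lemma 4.3 and pad it to a string $w$ of length $n$. Then $w\in L_k$ if and only if $w\not\models\varphi$. ∎

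*Proof of Theorem 1.7.* For the lower bound, consider a prenex sentence with $s$ set variables and $r-s$ element variables. Its quantifier-free part is a Boolean function of the atomic type. There are at most $r^r2^{s(r-s)}\le r^r2^{r^2/4}$ atomic types. So the number $N$ of inequivalent sentences with $r$ quantifiers satisfies
$$\log\log N\le r^2/4+O(r\log r).$$
If $2^N<n$, then two different sizes at most $n$ agree on all these sentences. Hence $d(n)\ge(2-o(1))\sqrt{\log\log\log n}$.

For the upper bound, let $m<m'\le n$, and let $p$ be the least positive integer that does not divide $m'-m$. Then $p\le m'$. Also $p=O(\log n)$, since $\mathrm{lcm}(1,\dots,p-1)\ge2^{p-2}$. Put $a=m'\bmod p$. It suffices to give a sentence that holds at size $m'$ and implies that the size is congruent to $a$ modulo $p$.

For bounded $p$, a constant number of quantifiers suffices, so assume $p$ is large. Let $A$ be the set whose characteristic sequence interleaves the binary digits of $p$ and $a$. Let $s$ be least with $2^{s^2}\ge2\lceil\log(p+1)\rceil$. Then
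$$A\subseteq[0,2^{s^2}),\qquad 2^{s^2}<p\le m',\qquad s\le(1+o(1))\sqrt{\log\log\log n}.$$

Our sentence first guesses the lowest $\lceil\log(s^2+1)\rceil$ binary digits of all positions, one set per digit. It verifies them together with $O(1)$ quantifiers. It then names the least position $e$ whose digits spell $s^2$, so $e=s^2$. A quantifier-free formula can now read the value of any position below $e$.

Let $\mathrm{bin}(i,U)$ say that $U$ is the set of places of the ones in the binary expansion of $i$. The sentence asserts that $\mathrm{bin}(i,U)\wedge U(e)$ holds for some $i$ and $U$, so the size exceeds $2^{s^2}$. It also asserts that there is a set $Z$ with the following three properties.

1. Whenever $\mathrm{bin}(i,U)$ holds and $U\not\subseteq[0,e)$, we have $i\notin Z$.
2. Whenever $\mathrm{bin}(i,U)$ holds and $U\subseteq[0,e)$, there are sets $X_0,\dots,X_{s-1}$ and elements $y_0,\dots,y_{s-1}$ such that:
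   - for every $u<e$, we have $U(u)\leftrightarrow X_j(y_{j'})$, where $u=js+j'$ and $0\le j'<s$;
   - $Z(i)$ holds if and only if the number with the $s^2$ binary digits $X_j(y_{j'})$ belongs to $A$.
3. The two numbers interleaved in $Z$ are at most the size of the order, and the size is congruent to the second modulo the first.

The two conditions inside (2) need only one further quantifier, for $u$. Properties (1) and (2) force $Z=A$, and $Z=A$ satisfies them. So the sentence behaves as required.

The relation $\mathrm{bin}$ and property (3) are decidable in logarithmic space on annotated strings. By (F2) and Lemma 6.5, each costs $\lambda(n)+O(1)$ quantifiers, and each is used a constant number of times. The total is
$$2s+O(\log s)+O(\lambda(n))\le(2+o(1))\sqrt{\log\log\log n}.\qquad∎$$

## 8. Conclusions

On strings, the first $\lambda(n)$ rounds of the monadic MS game amount to built-in addition. They suffice to define it, and, up to an additive constant, they can be absorbed by an automaton with fewer than $\log\log n$ states. Each further round amounts, up to a constant factor, to one alternation of linear time. Quantifier rank stops growing at the same threshold, so lower bounds beyond it are out of reach of E-F games.

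Theorem 6.4 and Lemma 6.5 apply to ordered structures of any vocabulary. Thus every $\mathrm{MSO}[+]$ property of ordered graphs needs only $\lambda(n)+O(1)$ quantifiers. The Elimination Lemma uses automata, and we do not know an analog of it for graphs or for the first-order game.

The main open problem is to place the languages of Theorem 1.6(2) in NP. A single language in NP whose excess over $\lambda(n)$ is unbounded would separate NL from NP.
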